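\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eb}{\mathbf e}
\newcommand{\mb}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\relint}{int}

\begin{document}

\title{Normal edge rings with prescribed tails of $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite sequence of non-negative real numbers beginning with $1$ is, up to geometric scaling, a limit of the last entries of $h$-vectors of normal edge rings of connected graphs.
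Consequently, Stanley's log-concavity conjecture fails for edge rings, and the last log-concavity inequalities can fail in any prescribed pattern and by arbitrarily large factors.
For matching-covered graphs, we show that $h_{s-2}$ is bounded by a quartic polynomial in $h_{s-1}$ and that the exponent four is optimal.
We also give an explicit graph on $72$ vertices whose normal edge ring has an $h$-vector that is not log-concave.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $(h_0,\ldots,h_s)$ of positive numbers is \textit{log-concave} if $h_i^2\ge h_{i-1}h_{i+1}$ for $0<i<s$.
Stanley conjectured that the $h$-vector of a Cohen--Macaulay standard graded domain has this property (\cite[Conjecture~4]{stanley1989}).
The conjecture is false even for normal toric rings.
Hofscheier, Kurylenko, and Nill found such rings whose $h$-vectors are not log-concave (\cite{hkn}), and Ferroni found examples that are not unimodal (\cite{ferroni}).
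On the other hand, unimodality does hold for standard graded Ehrhart rings that are Gorenstein (\cite{app}) or nearly Gorenstein (\cite{hibimiyashita}).
It remains to understand which shapes occur in the classical families of toric rings.

This paper concerns edge rings.
The edge ring $\kk[G]$ of a graph $G$ is generated by the monomials $t_ut_v$ with $\{u,v\}\in E(G)$, each placed in degree one.
Earlier work on their $h$-vectors includes the following:
\begin{itemize}
\item For bipartite graphs, the $h$-polynomial is the interior polynomial (\cite{kalmanpostnikov}).
\item Explicit formulas are known for odd cycles glued at a vertex (\cite{higashitanideepthi,bhaskara}).
\item For bipartite graphs, the condition $h_s=1$ is characterized by perfect matchings (\cite{hkm}). Together with $h_{s-1}=h_1$, it forces the $h$-vector to be symmetric (\cite{hatasa}).
\item Hatasa and Matsushita classified the almost Gorenstein bipartite edge rings and showed that, for $s\ge2$, symmetry can fail only at the pair $h_1,h_{s-1}$ (\cite{hatasamatsushita}).
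\end{itemize}
Thus the last entries of the $h$-vector of a bipartite edge ring are strongly constrained.
For general graphs much less is known.
To the best of our knowledge, no normal edge ring was known to violate log-concavity.

Our main result shows that, up to scaling, the last entries of the $h$-vector of a normal edge ring are arbitrary.

\begin{thm}\label{thm:main}
Let $\gamma_1,\ldots,\gamma_N$ be non-negative real numbers and let $\varepsilon>0$.
Then there exist a connected graph $G$ and a real number $\kappa>0$ such that $\kk[G]$ is normal and its $h$-vector $(h_0,\ldots,h_s)$ satisfies $s\ge N$, $h_s=1$, and
\[
\left|\frac{h_{s-k}}{\kappa^k}-\gamma_k\right|<\varepsilon\qquad(1\le k\le N).
\]
\end{thm}

The ratios that measure log-concavity do not depend on $\kappa$, so we obtain the following.

\begin{cor}\label{cor:pattern}
For every $N\ge1$, the vectors
\[
\left(\frac{h_{s-k-1}\,h_{s-k+1}}{h_{s-k}^2}\right)_{1\le k\le N}
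\]
arising from normal edge rings of connected graphs with $h_s=1$ and $s>N$ are dense in $\RR_{>0}^N$.
In particular, for every $I\subset\{1,\ldots,N\}$ there is such a ring for which, among the indices $1\le k\le N$, log-concavity fails at $s-k$ exactly when $k\in I$.
\end{cor}

Our second main result determines how large the failure of the last inequality can be for matching-covered graphs.
These are the connected graphs with at least one edge in which each edge lies in a perfect matching.

\begin{thm}\label{thm:quartic}
Let $G$ be a matching-covered graph such that $\kk[G]$ is normal, and suppose that its $h$-vector $(h_0,\ldots,h_s)$ has $s\ge2$.
Then $h_s=1$ and
\begin{equation}\label{eq:quartic}
h_{s-2}\le h_{s-1}^2+\binom{2h_{s-1}}4.
\end{equation}
The exponent four is optimal.
More precisely, for every $m\ge0$ there is a matching-covered graph $G_m$ without two vertex-disjoint odd cycles for which
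\[
h_{s-1}=12m+2,\qquad h_{s-2}=(m+1)^4+66m^2+12m+3.
\]
\end{thm}

Odd cycles are essential for both constructions.
For a bipartite graph with $h_s=1$, the Gorenstein closure of \cite{hatasa} gives a quadratic bound for $h_{s-2}$ (see \eqref{eq:bipartite}).
Hence limits of such graphs in the sense of Theorem~\ref{thm:main}, with $\kappa\to\infty$, satisfy $\gamma_2\le\gamma_1^2/2$.

As in \cite{hatasa,hatasamatsushita}, we read the last entries of the $h$-vector from the interior lattice points near the all-ones vector.
The proof of Theorem~\ref{thm:main} then has two steps.
The first is an operation on graphs that preserves normality and, in the limit, assigns arbitrary weights to the vertices.
It is a variant of the inverse of bicontraction in matching theory (see \cite{lovaszplummer}).
Like the examples in \cite[Section~6]{ferroni}, it makes the lattice point counts grow fast enough to dominate the alternating sums defining the $h$-vector.
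The second step is a graph built from arcs on a circle, in which suitable weights select exactly one interior point in each degree.

The scale $\kappa$ in our construction is large.
Our results therefore do not decide whether the $h$-vector of every normal edge ring is unimodal.

Section~\ref{sec:preliminaries} collects the facts on edge rings that we need.
Section~\ref{sec:constructions} contains the two constructions, the proofs, and examples.

\section{Preliminaries}\label{sec:preliminaries}

We fix a field $\kk$. Graphs are finite and have no loops or multiple edges.

\subsection{Normal edge rings}

Let $G$ be a graph, and write $d_G(v)$ for the degree of a vertex $v$.
For $e=\{u,v\}\in E(G)$, let $\rho(e):=\eb_u+\eb_v\in\ZZ^{V(G)}$.
A \textit{weighting} of $G$ is a vector $y\in\RR_{\ge0}^{E(G)}$, and its \textit{degree vector} is $\partial y:=\sum_ey_e\rho(e)$.
We call $y$ \textit{positive} if $y_e>0$ for every $e$.
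Let $\cC_G$ be the cone of all degree vectors, and let $S_G$ be the semigroup of degree vectors of integral weightings.
Then $\kk[G]=\kk[S_G]$.
An element $z\in S_G$ has degree $|z|/2$, where $|z|:=\sum_vz_v$.

If $G$ is connected and not bipartite, then
\[
\dim\kk[G]=|V(G)|,\qquad \ZZ S_G=\{z\in\ZZ^{V(G)}:|z|\text{ is even}\}
\]
(see \cite{ohsugihibi}).
In this case, normality means that every integer vector in $\cC_G$ with even coordinate sum belongs to $S_G$.

\begin{thm}[\cite{ohsugihibi,svv}]\label{thm:occ}
The edge ring of a connected graph is normal if and only if any two vertex-disjoint odd cycles are joined by an edge.
\end{thm}

The relative interior of a finitely generated cone consists of the combinations of its generators with all coefficients positive.
Hence $z\in\relint(\cC_G)$ if and only if $z=\partial y$ for a positive weighting $y$.
We will also use the following sufficient condition.

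\begin{lem}\label{lem:support}
Let $y$ be a weighting of $G$ whose edges of positive weight form a connected non-bipartite spanning subgraph $G'$.
Then $\partial y\in\relint(\cC_G)$.
\end{lem}
\begin{proof}
The vector $\partial y$ lies in the interior of the cone $\cC_{G'}\subset\cC_G$, which has full dimension in $\RR^{V(G)}$.
\end{proof}

\subsection{The last entries of the $h$-vector}

The \textit{$h$-vector} $(h_0,\ldots,h_s)$ of $R=\kk[G]$ is defined by
\[
\sum_{k\ge0}(\dim_\kk R_k)t^k=\frac{h_0+h_1t+\cdots+h_st^s}{(1-t)^d},\qquad d=\dim R,\quad h_s\ne0.
\]
It does not depend on $\kk$.
Suppose that $R$ is normal.
Then $R$ is Cohen--Macaulay, and its canonical module $\omega_R$ is spanned by the monomials with exponent vectors in $S_G\cap\relint(\cC_G)$.
The Hilbert series of $\omega_R$ is
\begin{equation}\label{eq:reciprocity}
\frac{t^{d-s}(h_s+h_{s-1}t+\cdots+h_0t^s)}{(1-t)^d}
\end{equation}
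(see \cite[Corollary~4.4.6 and Theorem~6.3.5]{brunsherzog}).

\begin{defi}
Let $G$ be a connected non-bipartite graph with an even number of vertices, and let $\one:=(1,\ldots,1)\in\ZZ^{V(G)}$.
Put
\[
\Omega(G):=\{x\in\ZZ^{V(G)}:|x|\text{ is even and }\one+x\in\relint(\cC_G)\},
\]
and let $\Omega_k(G):=\{x\in\Omega(G):|x|=2k\}$.
We call $G$ \textit{centered} if, in addition, $\kk[G]$ is normal and $0\in\Omega(G)$.
\end{defi}

Interior points have positive coordinates, so every $x\in\Omega(G)$ is non-negative.
Moreover, $\Omega(G)+S_G\subset\Omega(G)$.

\begin{lem}\label{lem:tail}
Let $G$ be a centered graph with $n$ vertices.
Then $s=n/2$, $h_s=1$, and
\[
h_{s-k}=\sum_{j=0}^k(-1)^j\binom nj|\Omega_{k-j}(G)|\qquad(0\le k\le s).
\]
\end{lem}
\begin{proof}
The Hilbert series of the canonical module equals $t^{n/2}\sum_{k\ge0}|\Omega_k(G)|t^k$, and $\Omega_0(G)=\{0\}$.
Now compare with \eqref{eq:reciprocity}.
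\end{proof}

We record what happens in the bipartite case.
Let $G$ be bipartite with $h_s=1$ and $s\ge2$.
By \cite[Theorem~1.2]{hatasa}, adding suitable edges to $G$ gives a bipartite graph with a Gorenstein edge ring whose $h$-vector $(\widehat h_0,\ldots,\widehat h_s)$ has the same length and satisfies $\widehat h_{s-1}=h_{s-1}$.
By Stanley's monotonicity theorem, an inclusion of lattice polytopes gives a coefficientwise inequality of their $h^*$-vectors (\cite{stanley1993}).
Therefore,
\begin{equation}\label{eq:bipartite}
h_{s-2}\le\widehat h_{s-2}=\widehat h_2\le\binom{\widehat h_1+1}2=\binom{h_{s-1}+1}2.
\end{equation}

\section{Constructions and consequences}\label{sec:constructions}

\subsection{Key lemmas}

We begin with the operation that assigns weights to vertices.

\begin{defi}
Let $H$ be a graph and let $\mb=(m_v)\in\ZZ_{\ge0}^{V(H)}$.
For each $v\in V(H)$, the graph $H^\mb$ has vertices $v_0,v_1,\ldots,v_{m_v}$, called the \textit{copies} of $v$, and further vertices $v_1',\ldots,v_{m_v}'$.
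Its edges are
\begin{itemize}
\item $\{u_i,v_j\}$ for all $\{u,v\}\in E(H)$ and all $i,j$;
\item $\{v_0,v_i'\}$ and $\{v_i',v_i\}$ for all $v\in V(H)$ and $1\le i\le m_v$.
\end{itemize}
\end{defi}

Define a linear map $\pi\colon\RR^{V(H^\mb)}\to\RR^{V(H)}$ by
\[
\pi(x)_v:=\sum_{i=0}^{m_v}x_{v_i}-\sum_{i=1}^{m_v}x_{v_i'}.
\]
It sends $\rho(\{u_i,v_j\})$ to $\rho(\{u,v\})$ and sends the other edge vectors to zero.
We also have $\pi(\one)=\one$ and
\begin{equation}\label{eq:size}
|x|=|\pi(x)|+2\sum_{v,i}x_{v_i'}.
\end{equation}
Consider the following condition on a vector $x\in\ZZ^{V(H^\mb)}$:
\begin{equation}\label{eq:local}
x\ge0\qquad\text{and}\qquad x_{v_0}\ge\sum_{i=1}^{m_v}\max\{0,\,x_{v_i'}-x_{v_i}\}\quad\text{for every }v\in V(H).
\end{equation}

\begin{lem}\label{lem:copies}
Let $H$ be centered.
Then $H^\mb$ is centered, and the following hold for $x\in\ZZ^{V(H^\mb)}$:
\begin{enumerate}
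\item $x\in S_{H^\mb}$ if and only if $x$ satisfies \eqref{eq:local} and $\pi(x)\in S_H$.
\item $x\in\Omega(H^\mb)$ if and only if $x$ satisfies \eqref{eq:local} and $\pi(x)\in\Omega(H)$.
\end{enumerate}
\end{lem}
\begin{proof}
The graph $H^\mb$ is connected and non-bipartite, and it has an even number of vertices.

We first prove the ``only if'' parts.
Let $z=\partial y$ for a weighting $y$ of $H^\mb$.
The edge $\{v_i',v_i\}$ has weight at most $z_{v_i}$, so $\{v_0,v_i'\}$ has weight at least $z_{v_i'}-z_{v_i}$.
Thus
\begin{equation}\label{eq:real-local}
z_{v_0}\ge\sum_i\max\{0,\,z_{v_i'}-z_{v_i}\}.
\end{equation}
Summing the weights of the edges $\{u_i,v_j\}$ over $i$ and $j$ gives a weighting of $H$ with degree vector $\pi(z)$.
This weighting is integral if $y$ is, which proves the ``only if'' part of (i).
If $y$ is positive, then so is this weighting, and \eqref{eq:real-local} is strict because $v_0$ also lies on an edge of the first type.
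Taking $z=\one+x$ and using the integrality of $x$, we obtain the ``only if'' part of (ii).

Conversely, suppose that $x$ satisfies \eqref{eq:local}.
For $1\le i\le m_v$, put
\[
a_{v,i}:=\max\{0,\,x_{v_i'}-x_{v_i}\},\qquad b_{v,i}:=\min\{x_{v_i'},x_{v_i}\},
\]
so that $a_{v,i}+b_{v,i}=x_{v_i'}$.
The integers
\[
r(v_0):=x_{v_0}-\sum_ia_{v,i},\qquad r(v_i):=x_{v_i}-b_{v,i}\quad(i\ge1)
\]
are non-negative, and their sum is $\pi(x)_v$.

Assume that $\pi(x)\in S_H$, and choose a multiset of edges of $H$ with degree vector $\pi(x)$.
Distribute the $\pi(x)_v$ ends of these edges at $v$ among the copies of $v$, giving $r(v_i)$ of them to $v_i$.
Then add the edges $\{v_0,v_i'\}$ and $\{v_i',v_i\}$ with multiplicities $a_{v,i}$ and $b_{v,i}$.
The resulting multiset has degree vector $x$, which proves (i).

Assume instead that $\pi(x)\in\Omega(H)$, and choose a positive weighting $\overline y$ of $H$ with $\partial\overline y=\one+\pi(x)$.
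For a small $\delta>0$, give $\{v_0,v_i'\}$ the weight $a_{v,i}+\delta$, and give $\{v_i',v_i\}$ the weight $b_{v,i}+1-\delta$.
To reach the degree vector $\one+x$, we still need the weight $r(v_0)+1-m_v\delta$ at $v_0$ and the weight $r(v_i)+\delta$ at $v_i$ for $i\ge1$.
These numbers are positive and sum to $1+\pi(x)_v$.
Write them as $\theta(v_i)(1+\pi(x)_v)$ with $\sum_{i\ge0}\theta(v_i)=1$.
Giving $\{u_i,v_j\}$ the weight $\theta(u_i)\theta(v_j)\overline y_{\{u,v\}}$ completes a positive weighting with degree vector $\one+x$.
This proves (ii), and in particular $0\in\Omega(H^\mb)$.

Finally, let $z\in\cC_{H^\mb}$ be an integer vector with $|z|$ even.
It satisfies \eqref{eq:local} by \eqref{eq:real-local}.
Moreover, $\pi(z)\in\cC_H$, and $|\pi(z)|$ is even by \eqref{eq:size}.
Since $\kk[H]$ is normal, we have $\pi(z)\in S_H$, and (i) gives $z\in S_{H^\mb}$.
Hence $\kk[H^\mb]$ is normal.
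\end{proof}

For a centered graph $H$ and $\lambda\in\RR_{\ge0}^{V(H)}$, define
\[
p_k(H;\lambda):=\sum_{x\in\Omega_k(H)}\ \prod_{v\in V(H)}\frac{\lambda_v^{x_v}}{x_v!},
\]
with the convention $0^0=1$.

\begin{lem}\label{lem:limit}
Fix a centered graph $H$, a vector $\lambda\in\RR_{\ge0}^{V(H)}\setminus\{0\}$, and $k\ge1$.
For a positive integer $M$, put $m_v:=\lfloor\lambda_vM\rfloor$, and let $(h_0,\ldots,h_s)$ be the $h$-vector of $\kk[H^\mb]$.
Then, as $M\to\infty$,
\[
h_{s-k}=p_k(H;\lambda)M^{2k}+O(M^{2k-1}).
\]
\end{lem}
\begin{proof}
The graph $H^\mb$ has $O(M)$ vertices, so $|\Omega_j(H^\mb)|=O(M^{2j})$ for each fixed $j$.
Lemma~\ref{lem:tail} therefore gives
\[
h_{s-k}=|\Omega_k(H^\mb)|+O(M^{2k-1}).
\]
Among the non-negative integer vectors $x$ with $|x|=2k$, only $O(M^{2k-1})$ have one of the following properties: some coordinate is at least two; some $x_{v_0}$ is positive; or $x_{v_i}$ and $x_{v_i'}$ are both positive for some $v$ and $i$.
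If $x$ has none of these properties and satisfies \eqref{eq:local}, then every $x_{v_i'}$ vanishes.
It thus suffices to count the $(0,1)$-vectors in $\Omega_k(H^\mb)$ that are supported on the copies $v_i$ with $i\ge1$.
A vector with such a support always satisfies \eqref{eq:local}.
By Lemma~\ref{lem:copies} (ii), the required number is
\[
\sum_{\overline x\in\Omega_k(H)}\ \prod_{v\in V(H)}\binom{m_v}{\overline x_v}=p_k(H;\lambda)M^{2k}+O(M^{2k-1}).\qedhere
\]
\end{proof}

We next construct the graph to which Lemma~\ref{lem:limit} will be applied.
Fix $N\ge2$.
An \textit{arc} is the image in $\RR/\ZZ$ of an interval $[a,a+\ell)$ with $0<\ell<1$.
It has \textit{initial point} $a$ and \textit{length} $\ell$.
We write $\ell(A)$ for the length of $A$, and put $\ell(\emptyset):=0$.

Let $\cA_1:=\{\emptyset\}$.
For $2\le j\le N$, put $\ell_j:=(j-1)/(2j-1)$, and let $\cA_j$ consist of the arcs
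\[
A_{j,i}:=\bigl[\,j\sqrt2+i\ell_j,\ j\sqrt2+(i+1)\ell_j\,\bigr),\qquad i\in\ZZ/(2j-1)\ZZ.
\]
Set $\cA:=\cA_1\cup\cdots\cup\cA_N$.
Since $\gcd(j-1,2j-1)=1$ and $\sqrt2$ is irrational, the arcs $A_{j,i}$ have pairwise distinct initial points.
The arc $A_{j,i}$ ends where $A_{j,i+1}$ begins, and these two arcs are disjoint because $2\ell_j<1$.
For every $j\ge1$, the family $\cA_j$ has $2j-1$ members and total length $j-1$.

Let $D$ be the graph whose vertices are the members $A$ of $\cA$ and their complements $A^c$ in $\RR/\ZZ$, two vertices being adjacent if they are disjoint sets.
We obtain $H_N$ from $D$ by adding four vertices $w,o_1,o_2,o_3$ and joining each $o_i$ to every other vertex.
Thus $H_N$ has $2|\cA|+4$ vertices, and the neighbors of $w$ are exactly $o_1,o_2,o_3$.
For $1\le k\le N$, put
\[
\xi_k:=\eb_w+\sum_{A\in\cA_k}\eb_A\in\ZZ^{V(H_N)}.
\]

\begin{lem}\label{lem:arcs}
The following hold for $1\le k\le N$:
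\begin{enumerate}
\item $H_N$ is centered and $\xi_k\in\Omega_k(H_N)$.
\item If $x\in\Omega_k(H_N)$ is supported on $\cA\cup\{w\}$, then
\[
x_w+\sum_{A\in\cA}\ell(A)x_A\le k,
\]
with equality if and only if $x=\xi_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The graph $H_N$ is connected and non-bipartite.
We check the condition in Theorem~\ref{thm:occ}.
Suppose that $Z$ and $Z'$ are vertex-disjoint odd cycles not joined by an edge.
Neither contains any $o_i$, so both lie in $D$.
Neither contains $\emptyset$, which is adjacent to all other vertices of $D$.
Neither contains the whole circle, which has only one neighbor in $D$.
Hence all their vertices are arcs.

Choose adjacent vertices $A,B$ of $Z$, with initial points $a,b$.
Every arc $E$ of $Z'$ meets both $A$ and $B$.
Moving along $E$ in the positive direction, we pass from one of these two disjoint arcs into the other, so $E$ contains $a$ or $b$.
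Adjacent vertices of $Z'$ are disjoint, and therefore exactly one of them contains $a$.
This gives a proper $2$-coloring of the odd cycle $Z'$, a contradiction.
Thus $\kk[H_N]$ is normal.

We now exhibit weightings, using only edges of $D$ and edges of the complete graph on $\{w,o_1,o_2,o_3\}$.
To obtain the degree vector $\one$, give each edge $\{A,A^c\}$ weight $1$, and give each edge of this complete graph weight $1/3$.
To obtain $\one+\xi_k$, start with weight $1$ on each $\{A,A^c\}$, weight $2/3$ on each $\{w,o_i\}$, and weight $1/6$ on each $\{o_i,o_j\}$.
If $k\ge2$, put weight $1/2$ on each edge $\{A_{k,i},A_{k,i+1}\}$.
If $k=1$, choose $B\in\cA_2$ and reset the weights of the three edges of the triangle $\emptyset,B,B^c$ to $1/2$.

In each of these weightings, $\{o_1,o_2\}$ and all the edges $\{A,A^c\}$ have positive weight.
Take a small $\delta>0$.
For each $A\in\cA$, subtract $\delta$ from the weights of $\{A,A^c\}$ and $\{o_1,o_2\}$, and add $\delta$ to those of $\{A,o_1\}$ and $\{A^c,o_2\}$.
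The degree vector does not change, and the edges of positive weight now form a connected spanning subgraph containing a triangle.
By Lemma~\ref{lem:support}, both $0$ and $\xi_k$ belong to $\Omega(H_N)$.
Since $|\xi_k|=2k$, this proves (i).

(ii) Choose a positive weighting $y$ with $z:=\partial y=\one+x$.
Since $z_{o_i}=1$, each of the three edges at $w$ has weight less than one.
Hence $z_w<3$, that is,
\begin{equation}\label{eq:capacity}
x_w\le1.
\end{equation}

For $p\in\RR/\ZZ$, let $T_p$ consist of $w$ and the vertices of $D$ that contain $p$.
No edge joins two vertices of $T_p$, and $|T_p|=|\cA|+1$.
Put $f(p):=\sum_{v\in T_p}x_v$.
The difference $\sum_{v\notin T_p}z_v-\sum_{v\in T_p}z_v$ is twice the total weight of the edges disjoint from $T_p$.
It is positive because $\{o_1,o_2\}$ is such an edge.
Since this difference equals $2+2k-2f(p)$, we obtain $f(p)\le k$.
Integrating over the circle gives
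\[
x_w+\sum_{A\in\cA}\ell(A)x_A=\int_{\RR/\ZZ}f(p)\,dp\le k.
\]

Equality holds for $x=\xi_k$.
Conversely, if equality holds, then the right-continuous step function $f$ is constant.
Its jump at the initial point of $A_{j,i}$ is $x_{A_{j,i}}-x_{A_{j,i-1}}$.
Thus $x$ takes a constant value $n_j$ on each family $\cA_j$, and
\[
k=x_w+\sum_{j=1}^N(j-1)n_j,\qquad 2k=x_w+\sum_{j=1}^N(2j-1)n_j.
\]
These equations give $x_w=\sum_jn_j$.
By \eqref{eq:capacity} and $k\ge1$, this common value is $1$.
The first equation then shows that $n_k=1$, so $x=\xi_k$.
\end{proof}

The last lemma is needed for Theorem~\ref{thm:quartic}.
We call $x\in\Omega(G)$ \textit{minimal} if $x-\rho(e)\notin\Omega(G)$ for every edge $e$.
For a centered graph, the minimal elements correspond to the minimal monomial generators of the canonical module.

\begin{lem}\label{lem:minimal}
If $G$ is centered and $x\in\Omega(G)$ is minimal, then $x_v\le d_G(v)-2$ for every $v\in V(G)$.
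\end{lem}
\begin{proof}
We first show that each $\rho(e)$ occurs with nonzero coefficient in some linear relation among the edge vectors.
Otherwise, there is a linear form $\varphi$ with $\varphi(\rho(e))=1$ that vanishes on all other edge vectors.
Normality gives $\one\in S_G$, so $\varphi(\one)$ is an integer.
But $\varphi(\one)$ is the weight of $e$ in a positive weighting with degree vector $\one$.
This weight lies strictly between $0$ and $1$, since $e$ meets another edge.
This is a contradiction.

Now let $y$ be any positive weighting with $\partial y=\one+x$.
Minimality implies $y_e\le1$ for every $e$.
If $y_e=1$, a small perturbation along a relation involving $e$ would give another such weighting with $y_e>1$.
Hence $y_e<1$ for every $e$, and $1+x_v<d_G(v)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $N\ge2$.
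For a real number $\Theta>1$, define $\lambda\in\RR_{\ge0}^{V(H_N)}$ by
\[
\lambda_w:=\Theta,\qquad \lambda_A:=\gamma_j^{1/(2j-1)}\,\Theta^{\ell(A)}\quad(A\in\cA_j),
\]
and $\lambda_v:=0$ for all other vertices.
Let $1\le k\le N$.
Only vectors $x$ supported on $\cA\cup\{w\}$ contribute to the finite sum $p_k(H_N;\lambda)$.
The contribution of such an $x$ is a constant multiple of $\Theta^{x_w+\sum_A\ell(A)x_A}$.
By Lemma~\ref{lem:arcs}, the vector $\xi_k$ contributes $\gamma_k\Theta^k$, and all other exponents are less than $k$.
Therefore,
\[
\lim_{\Theta\to\infty}\Theta^{-k}p_k(H_N;\lambda)=\gamma_k.
\]

Fix $\Theta$ such that $|\Theta^{-k}p_k(H_N;\lambda)-\gamma_k|<\varepsilon/2$ for $1\le k\le N$.
Put
\[
m_v:=\lfloor\lambda_vM\rfloor,\qquad G:=(H_N)^\mb,\qquad \kappa:=\Theta M^2.
\]
By Lemmas~\ref{lem:copies} and~\ref{lem:tail}, the graph $G$ is connected, $\kk[G]$ is normal, $h_s=1$, and $s=|V(G)|/2\ge N$.
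By Lemma~\ref{lem:limit}, $h_{s-k}/\kappa^k$ tends to $\Theta^{-k}p_k(H_N;\lambda)$ as $M\to\infty$.
Every sufficiently large $M$ thus gives a graph with the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pattern}]
Given $(c_1,\ldots,c_N)\in\RR_{>0}^N$, put $\gamma_0=\gamma_1:=1$ and $\gamma_{k+1}:=c_k\gamma_k^2/\gamma_{k-1}$ for $1\le k\le N$.
Apply Theorem~\ref{thm:main} to $\gamma_1,\ldots,\gamma_{N+1}$.
As $\varepsilon\to0$, the $k$-th ratio tends to $c_k$.
For the last assertion, take $c_k=2$ for $k\in I$ and $c_k=1/2$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
If $G$ is bipartite, then $h_s=1$ by \cite[Theorem~3.6]{hkm}, and \eqref{eq:quartic} follows from \eqref{eq:bipartite}.
Suppose that $G$ is not bipartite, and put $R:=\kk[G]$ and $n:=|V(G)|$.
The average of all perfect matchings is a positive weighting with degree vector $\one$.
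Hence $G$ is centered, and $h_s=1$.
Since $\Omega_1(G)$ contains all edge vectors, Lemma~\ref{lem:tail} gives
\[
h_{s-1}=|\Omega_1(G)|-n\ge|E(G)|-n=h_1.
\]
We have $\sum_v(d_G(v)-2)=2h_1$.
By Lemma~\ref{lem:minimal}, at most $\binom{2h_1}4$ elements of $\Omega_2(G)$ are minimal.

We may assume that $\kk$ is infinite.
Let $Q$ be an ideal generated by a linear system of parameters of $R$.
By \eqref{eq:reciprocity}, the three lowest components of $\omega_R/Q\omega_R$ have dimensions $h_s,h_{s-1},h_{s-2}$.
The third is spanned by the products of $(R/Q)_1$ with the second, together with the minimal generators of that degree.
Consequently,
\[
h_{s-2}\le h_1h_{s-1}+\binom{2h_1}4,
\]
which implies \eqref{eq:quartic}.

We turn to the construction of $G_m$.
Start with the complete graph on $b_1,\ldots,b_4$, and replace each edge $\{b_i,b_j\}$ by a path $b_i,q_{ij},q_{ji},b_j$.
Call the resulting graph $K$, and call the six edges $\{q_{ij},q_{ji}\}$ its \textit{middle edges}.
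Define $G_m:=K^\mb$, where $m_{b_i}=m$ and $m_{q_{ij}}=0$.
In particular, $G_0=K$.

Deleting the middle edges from $G_m$ leaves four bipartite components.
In the $i$-th component, the three vertices $q_{ij}$ lie on the same side.
The middle edges on a cycle of $G_m$ correspond to a subgraph of $K_4$ with even degrees, which is empty, a triangle, or a $4$-cycle.
The length of the cycle has the same parity as the number of its middle edges.
Thus every odd cycle uses the three middle edges of a triangle.
Any two triangles of $K_4$ share an edge, so $G_m$ has no two vertex-disjoint odd cycles.
By Theorem~\ref{thm:occ}, $\kk[G_m]$ is normal.

We next determine $\Omega(K)$.
For $X\subset\{1,2,3,4\}$, put $\chi_X:=\sum_{i\in X}\eb_{b_i}$.
A positive weighting with degree vector $z=\one+\chi_X$ must have weights $y_{ij},1-y_{ij},y_{ij}$ on the path from $b_i$ to $b_j$, where $0<y_{ij}<1$.
Taking all $y_{ij}=1/3$ shows that $K$ is centered.
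Taking all $y_{ij}=2/3$ shows that $\chi:=\chi_{\{1,2,3,4\}}$ belongs to $\Omega(K)$.
The case $X=\{1,2\}$ is impossible, since it would give
\[
2=z_{b_1}+z_{b_2}-z_{b_3}-z_{b_4}=2(y_{12}-y_{34}).
\]
By symmetry, so is every case with $|X|=2$.
By Lemma~\ref{lem:minimal}, each minimal element of $\Omega(K)$ has the form $\chi_X$ with $|X|$ even.
Therefore,
\[
\Omega(K)=S_K\cup(\chi+S_K).
\]
Here $\chi\notin S_K$, since no two of the $b_i$ are adjacent.

By Lemma~\ref{lem:copies}, the graph $G_m$ is centered, and $\Omega(G_m)\setminus S_{G_m}$ consists of the vectors $x$ that satisfy \eqref{eq:local} and $\pi(x)\in\Omega(K)\setminus S_K$.
By \eqref{eq:size}, every such $x$ has $|x|\ge4$.
Equality holds exactly when $x$ selects one copy of each $b_i$, which can be done in $(m+1)^4$ ways.
Hence $|\Omega_k(G_m)|$ equals $\dim_\kk\kk[G_m]_k$ for $k\le1$, and exceeds it by $(m+1)^4$ for $k=2$.
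Lemma~\ref{lem:tail} now gives
\begin{equation}\label{eq:defect}
h_{s-1}=h_1,\qquad h_{s-2}=h_2+(m+1)^4.
\end{equation}

The graph $G_m$ has $8m+16$ vertices and $20m+18$ edges, so $h_1=12m+2$.
It contains no $K_4$, so the dimension of the space of quadratic relations of $\kk[G_m]$ is the number of its $4$-cycles.
Each $4$-cycle lies in one of the four components above.
Each component has $3\binom{m+1}2$ such cycles in its subgraph $K_{m+1,3}$, and $3m$ more through the vertices of the form $v_i'$.
Therefore,
\[
h_2=\binom{12m+3}2-4\left(3\binom{m+1}2+3m\right)=66m^2+12m+3.
\]
Together with \eqref{eq:defect}, this gives the stated formulas.

It remains to check that $G_m$ is matching-covered.
The weightings with degree vector $\one$ form a polytope.
Each of its vertices is supported on a union of vertex-disjoint edges and odd cycles covering the graph (see \cite{lovaszplummer}).
The number of these odd cycles is even, because $|V(G_m)|$ is even, and so it is zero.
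Hence a positive weighting with degree vector $\one$ is a convex combination of perfect matchings, and each edge lies in one of them.
\end{proof}

\subsection{Examples}

\begin{ex}
For the graph $G_m$, Theorem~\ref{thm:quartic} gives
\[
h_sh_{s-2}-h_{s-1}^2=m(m^3+4m^2-72m-32),
\]
which is positive exactly when $m\ge7$.
The graph $G_7$ has $72$ vertices and $158$ edges.
Its $h$-vector ends with
\[
(h_{34},h_{35},h_{36})=(7417,\,86,\,1),
\]
and $86^2=7396<7417$.
Each triangle of $K_4$ contains $\{b_1,b_2\}$ or $\{b_3,b_4\}$, so deleting the two corresponding middle edges makes $G_7$ bipartite.
Thus log-concavity fails already for a bipartite graph with two edges added.
\end{ex}

\begin{ex}
The edge ring of the Petersen graph has $h$-vector $(1,5,15,25,5,1)$ (\cite{hkm}).
As noted in \cite{hatasa}, this shows that the conditions $h_s=1$ and $h_{s-1}=h_1$ do not imply symmetry for non-bipartite graphs.
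This $h$-vector is log-concave, with equality in the last inequality.
The graphs $G_m$ satisfy the same two conditions by \eqref{eq:defect}, while $h_{s-2}/h_2$ tends to infinity.
\end{ex}

\begin{ex}
Apply Theorem~\ref{thm:main} with $\gamma_k=k!$ and small $\varepsilon$.
For every $N$, we obtain a connected graph with a normal edge ring such that
\[
h_{s-k}^2<h_{s-k-1}h_{s-k+1}\qquad(1\le k<N).
\]
Hence the $h$-vector of a normal edge ring can end with an arbitrarily long strictly log-convex sequence.
\end{ex}

\begin{thebibliography}{99}

\bibitem{app}
K.~Adiprasito, S.~A.~Papadakis, and V.~Petrotou,
\emph{Lattice polytopes and semigroup algebras: generic Lefschetz properties and Hodge--Riemann relations}, preprint, 2025.

\bibitem{bhaskara}
K.~Bhaskara, A.~Higashitani, and N.~Shibu Deepthi,
\emph{$h$-vectors of edge rings of odd-cycle compositions}, arXiv:2311.13573.

\bibitem{brunsherzog}
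W.~Bruns and J.~Herzog,
\emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{ferroni}
L.~Ferroni,
\emph{Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.

\bibitem{hatasa}
Y.~Hatasa,
\emph{A palindromicity criterion for the $h$-polynomials of bipartite edge rings}, arXiv:2605.26865.

\bibitem{hkm}
Y.~Hatasa, N.~Kowaki, and K.~Matsushita,
\emph{Pseudo-Gorenstein edge rings and a new family of almost Gorenstein edge rings}, arXiv:2409.03176.

\bibitem{hatasamatsushita}
Y.~Hatasa and K.~Matsushita,
\emph{Almost Gorenstein edge rings of bipartite graphs and their $h$-vectors}, arXiv:2611.01032.

\bibitem{hibimiyashita}
T.~Hibi and S.~Miyashita,
\emph{Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors}, arXiv:2611.31151.

\bibitem{higashitanideepthi}
A.~Higashitani and N.~Shibu Deepthi,
\emph{The $h$-vectors of the edge rings of a special family of graphs}, arXiv:2207.06021.

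\bibitem{hkn}
J.~Hofscheier, V.~Kurylenko, and B.~Nill,
\emph{Examples of IDP lattice polytopes with non-log-concave $h^*$-vector}, preprint, 2025.

\bibitem{kalmanpostnikov}
T.~K\'alm\'an and A.~Postnikov,
\emph{Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs}, Proc. Lond. Math. Soc. \textbf{114} (2017), 561--588.

\bibitem{lovaszplummer}
L.~Lov\'asz and M.~D.~Plummer,
\emph{Matching theory}, North-Holland, 1986.

\bibitem{ohsugihibi}
H.~Ohsugi and T.~Hibi,
\emph{Normal polytopes arising from finite graphs}, J. Algebra \textbf{207} (1998), 409--426.

\bibitem{svv}
A.~Simis, W.~V.~Vasconcelos, and R.~H.~Villarreal,
\emph{The integral closure of subrings associated to graphs}, J. Algebra \textbf{199} (1998), 281--289.

\bibitem{stanley1989}
R.~P.~Stanley,
\emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576} (1989), 500--535.

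\bibitem{stanley1993}
R.~P.~Stanley,
\emph{A monotonicity property of $h$-vectors and $h^*$-vectors}, European J. Combin. \textbf{14} (1993), 251--258.

\end{thebibliography}

\end{document}
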